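\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Congruence Families Forced by Modularity]{Twenty-Four and No More: Classifying the Congruence Families Forced by Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's congruences for $p(n)$ and the Andrews--Sellers congruences for $c\phi_2(n)$ are forced by the transformation laws of their generating functions. We prove that only finitely many irreducible transformation laws force a congruence family, counting all weights, all primes $\ell\ge5$ and all levels prime to $\ell$ together. In the weight of $p(n)$ and with the classical moduli we find the complete list, which has exactly 24 entries. We also give an absolute bound on the level of a form $f$ of this weight if $f$, multiplied by each power of the Hauptmodul of $\mathrm{X}_0(5)$, has a congruence family modulo powers of 5, however slowly the moduli grow.
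\end{abstract}

\maketitle

\section{Introduction}

In 1919 Ramanujan proposed three infinite families of congruences for the partition function $p(n)$. After a correction at the prime 7, they were proved by Watson \cite{Watson} and Atkin \cite{Atkin}. In 2012 Paule and Radu \cite{Paule} proved Sellers' analogue for Andrews' 2-colored generalized Frobenius partition function \cite{Andrews}. Define the \textit{classical moduli} $\ell^{e_\alpha}$ at a prime $\ell\ge5$ by
\begin{align*}
e_\alpha=\alpha\quad(\ell\ne7),\qquad e_\alpha=\lfloor\alpha/2\rfloor+1\quad(\ell=7),\qquad \alpha\ge1.
\end{align*}

\begin{theorem}[Watson, Atkin, Paule, Radu]\label{old}
If $\ell\in\{5,7,11\}$ and $24n\equiv1\pmod{\ell^\alpha}$, then $p(n)\equiv0\pmod{\ell^{e_\alpha}}$. If $12n\equiv1\pmod{5^\alpha}$, then $c\phi_2(n)\equiv0\pmod{5^\alpha}$.
\end{theorem}

Garvan, Sellers, and Smoot \cite{GSS} found that a modular transformation carries the last family to one for a second function $c\psi_{2,0}(n)$. They asked why these congruences exist, and whether they belong to a larger system. The two generating functions are the components of one vector-valued modular form, and we will see that the congruences follow from its transformation law. Our purpose is to find \textit{all} transformation laws with this property.

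Let $q=e^{2\pi i\tau}$, $S=\sm0{-1}10$, $T=\sm1101$, and let $\nu$ be the character of $\mathrm{Mp}_2(\Z)$ attached to Dedekind's function $\eta$. A \textit{multiplier} of weight $w\in\frac12\Z$ is a representation $\rho=\nu^{2w}\sigma$, where $\sigma$ is an irreducible representation of $\mathrm{PSL}_2(\Z)$ whose kernel is a congruence subgroup. Its \textit{exponents} are the numbers $x_1,\dots,x_d\in[0,1)$ for which $\rho(T)$ has the eigenvalues $e^{2\pi ix_j}$. Its \textit{level} is their common denominator. We write $M^!_w(\rho)\supset M_w(\rho)\supset S_w(\rho)$ for the weakly holomorphic, holomorphic, and cuspidal vector-valued forms. Every weakly holomorphic form on a congruence subgroup is a sum of components of such forms.

Let $\ell\ge5$ be a prime not dividing the level. We identify $\C$ with $\overline{\mathbb{Q}}_\ell$, normalize the valuation by $v(\ell)=1$, and measure vectors by means of a $\rho$-stable lattice $\Lambda$. For $f=\sum a(n)q^n$ we put $v(f)=\min v(a(n))$ and $Uf=\sum a(\ell n)q^n$, where $n$ runs over rationals with denominator prime to $\ell$. We call $f$ \textit{integral} if $v(f)\ge0$. Its \textit{principal part} consists of the terms with $n<0$.

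\begin{definition}\label{forces}
Let $0=e_0\le e_1\le\cdots$ be integers tending to infinity. We say that $\rho$ \textit{forces} the congruence family
\begin{align}
U^\alpha f\equiv0\pmod{\ell^{e_\alpha}}\label{family}
\end{align}
in weight $w$ if the following is true for every integral $f\in M^!_w(\rho)$ and every $A\ge1$: when the principal part of $f$ satisfies (\ref{family}) for all $\alpha\le A$, so does $f$.
\end{definition}

In other words, the family holds unless one of the finitely many polar terms already violates it.

\begin{theorem}\label{finite}
There is a finite set of multipliers which contains every multiplier that forces a congruence family, for any weight $w$, any prime $\ell\ge5$ not dividing its level, and any sequence $(e_\alpha)$.
\end{theorem}

The generating functions of $p(n)$ and of all the $c\phi_k(n)$ have weight $-1/2$. Here we can name the multipliers. One of dimension at most 3 is determined by its exponents \cite{Tuba}, and we denote it by them.

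\begin{theorem}\label{list}
In weight $-1/2$ there are exactly $24$ pairs $(\ell,\rho)$ for which $\rho$ forces the family with the classical moduli:
\begin{align*}
\begin{array}{r|l|l|l}
\ell&\text{dimension }1&\text{dimension }2&\text{dimension }3\\ \hline
5&\nu^3,\ \nu^{11},\ \nu^{19},\ \nu^{23}&(4,22)/24,\ (7,19)/24,\ (9,17)/24&(19,28,43)/48,\ (11,43,51)/56\\ \hline
7&\nu^7,\ \nu^{15},\ \nu^{19},\ \nu^{23}&(11,23)/24,\ (13,21)/24,\ (14,20)/24,&(23,44,47)/48,\\
&&(73,97)/120,\ (61,109)/120,\ (31,39)/40&(71,95,119)/120\\ \hline
11&\nu^{15},\ \nu^{23}&&\\ \hline
13&\nu^{19}&&
\end{array}
\end{align*}
\end{theorem}

The form $1/\eta$ has multiplier $\nu^{23}$. The theta series of the two cosets of the root lattice $A_1$ in its dual, divided by $\eta^2$, generate $c\phi_2$ and $c\psi_{2,0}$ and have multiplier $(4,22)/24$. The only polar terms are $q^{-1/24}$ and $q^{-1/12}$, which $U$ annihilates. Thus Theorem \ref{list} contains Theorem \ref{old} and the congruence family of \cite{GSS}. The lattice $E_6$ gives in the same way the multiplier $(9,17)/24$, with the polar term $q^{-7/24}$.

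\begin{corollary}
Let $\sum a(n)q^n=\Theta_{E_6}(q)/(q;q)_\infty^7=1+79q+809q^2+5270q^3+\cdots$. If $24n\equiv7\pmod{5^\alpha}$, then $a(n)\equiv0\pmod{5^\alpha}$.
\end{corollary}

Definition \ref{forces} asks for the same moduli throughout a space of forms. At the prime 5 we can drop this uniformity. The inductions of Watson and of Paule and Radu work with modules over $\Z[t]$, where $t=\eta(5\tau)^6/\eta(\tau)^6$. We show that a whole module of this kind can have congruence families only in bounded level.

\begin{theorem}\label{five}
There is an absolute constant $N_0$ with the following property. Let $\eta f$ be a weakly holomorphic modular function on $\Gamma(N)\cap\Gamma_0(5)$, where $5\nmid N$. Suppose that $U_5^\alpha(t^nf)\to0$ $5$-adically as $\alpha\to\infty$, for each $n\in\Z$. Then $\eta f$ is modular on $\Gamma(N_0)\cap\Gamma_0(5)$.
\end{theorem}

The generating functions of $p(n)$ and $c\phi_2(n)$ satisfy this hypothesis. That of $c\phi_k(n)$ does so for only finitely many $k$ prime to 5 (Corollary \ref{frob}).

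\subsection{Background}

Smoot \cite{Smoot} has organized the known families by the genus and cusp count of the underlying curve. Chen and Zhu \cite{ChenZhu} described the vector-valued forms attached to $c\psi_{k,\beta}$ and proved a family for $k=3$, and Wang and Wang \cite{WangWang} proved one for $k=4$. Chen \cite{Chen} determined when the first congruence, modulo $\ell\nmid 6k$, holds for all $\beta$.

The closest general work is that of W. Wang \cite{Wang}, which develops ideas of Calegari \cite{Calegari}. For a given form with an eta-quotient multiplier on $\Gamma_0(N)$, Wang describes the growth of $v(U^\alpha f)$, and deduces congruence families from the vanishing of certain spaces of cusp forms. Our sufficiency argument in Section \ref{suff} rests on the same idea, which is Watson's method in the geometric form supplied by Katz \cite{Katz}. Our contribution is the finiteness and the classification as the level varies. The finiteness argument resembles that of Bruinier, Ehlen, and Freitag \cite{BEF} for lattices without obstructions to Borcherds products.

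We do not classify individual forms. A single form can have a family that its multiplier does not force; $1/\eta(M\tau)$ with $M$ large is an example. We return to this in Section \ref{further}.

Section \ref{prelim} collects standard facts. We prove Theorem \ref{finite} in Section \ref{secfinite} and Theorem \ref{list} in Section \ref{seclist}. In Section \ref{secfive} we use an Atkin--Lehner involution in weight $3/2$ to prove Theorem \ref{five}.

\section{Multipliers and Modular Curves}\label{prelim}

\subsection{Holomorphic Forms}

We use the following facts \cite{Marks,CFK}. Let $\rho$ be a multiplier of dimension $d$. Its holomorphic forms make up a free $\C[E_4,E_6]$-module with $d$ generators, whose weights $k_i$ satisfy
\begin{align}
\sum k_i=12\sum x_j.\label{weightsum}
\end{align}
The values of the generators at any point of $\mathbb{H}$ are linearly independent. The cusp forms for the dual $\rho^*$ have free generators of weights $12-k_i$, so that $k_i<12$.

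The kernel of the Serre derivative $M_k(\rho)\to M_{k+2}(\rho)$ consists of constant vectors times $\eta^{2k}$. The derivative is therefore injective if $d\ge2$. The components of a nonzero form in $M_k(\rho)$ are linearly independent, and their Wronskian has weight $d(k+d-1)$ and order at least $\sum x_j$. Hence
\begin{align}
M_k(\rho)\ne0\quad\Longrightarrow\quad k\ge\frac{12}{d}\sum x_j-d+1.\label{wronsk}
\end{align}
Finally, let $\lambda(X)$ denote the sum of the exponents in $[0,1)$ of a matrix $X$ of finite order. The Riemann--Roch formula (see \cite{BEF}) reads
\begin{align}
\dim M_k(\rho)-\dim S_{2-k}(\rho^*)=d+\frac{dk}{12}-\lambda\big(e^{\pi ik/2}\rho(S)\big)-\lambda\big((e^{\pi ik/3}\rho(ST))^{-1}\big)-\lambda(\rho(T)).\label{RR}
\end{align}
The first two matrices have orders dividing 2 and 3. The formula also applies to sums of multipliers.

\subsection{The Operator $U$}

Choose $N$ divisible by 24 and prime to $\ell$, such that $\sigma$ factors through $G=\mathrm{SL}_2(\Z/N)/\{\pm1\}$. Let $\mathcal{F}$ be the ring of weakly holomorphic modular functions on $\Gamma(N)\cap\Gamma_0(\ell)$. The group $G$ acts on it through $\Gamma_0(\ell)$. Put
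\begin{align*}
z=\frac{\eta(\tau)^2}{\eta(\ell\tau)^2},\qquad Z=\frac{\eta(\tau)^\ell}{\eta(\ell\tau)},\qquad \mathcal{A}=\frac{\eta(\ell^2\tau)}{\eta(\tau)}.
\end{align*}
Then $Z\equiv1\pmod\ell$ has weight $(\ell-1)/2$ and character $\chi=(\frac{\cdot}{\ell})$ on $\Gamma_0(\ell)$. The function $z=Z^2/\eta^{2(\ell-1)}$ is a unit of $\mathcal{F}$, and $\mathcal{A}$ is a modular function on $\Gamma_0(\ell^2)$. For $u\in\mathcal{F}$ and $r\in\Z$ we have
\begin{align}
U(\eta^ru)=\eta(\ell\tau)^r\,U(\mathcal{A}^{-r}u),\qquad U(\eta(\ell\tau)^ru)=\eta^r\,U(u),\qquad U(\mathcal{A}^ru)\in\mathcal{F}.\label{watson}
\end{align}
Moreover,
\begin{align}
U(\mathcal{A}^ru)\circ\gamma=U\big(\mathcal{A}^r\cdot(u\circ\gamma')\big)\quad\text{for }\gamma=\sm abcd\in G,\quad\gamma'=\sm a{b/\ell}{\ell c}d.\label{equiv}
\end{align}
To see this, lift $\gamma$ to $\Gamma(\ell)$. Its conjugates by the matrices $\sm1{Nj}0\ell$ which define $U$ lie in $\Gamma_0(\ell^2)$ and reduce to $\gamma'$.

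Put $\sigma'(\gamma)=\sigma(\gamma')$ and $\rho'=\nu^{2w\ell}\sigma'$, and let $\rho^{(\alpha)}$ be the result of $\alpha$ such twists. Conjugation by $\mathrm{diag}(\ell,\ell^{-1})$ shows that $\rho''\cong\rho$, and that the exponents of $\rho'$ are the $\ell x_j$ modulo 1. By (\ref{watson}) and (\ref{equiv}), $U$ takes forms of weight $w$ on $\Gamma_0(\ell)$ with multiplier $\rho$ to forms with multiplier $\rho'\chi^{2w}$.

\subsection{Reduction Modulo $\ell$}

Let $\mathcal{O}_0$ be the ring of integers of a sufficiently large unramified extension of $\mathbb{Q}_\ell$. Let $R$ be the ring of weakly holomorphic modular functions on $\Gamma(N)$ with Fourier coefficients in $\mathcal{O}_0$, and put $\overline R=R/\ell R$. We use the following results of Igusa, Deligne--Rapoport, and Lubin--Katz; see \cite{DR}, \cite[Chapter 3]{Katz}, and \cite[Sections 3--4]{Buzzard}.

\begin{itemize}
\item[(a)] The ring $\overline R$ defines a smooth irreducible affine curve $Y$, whose differentials are generated by $\eta^4dq/q$. The reduction of $z$ is $\bar z=E_{\ell-1}/\eta^{2(\ell-1)}\in\overline R$. Its zeros are the supersingular points, and they are simple. The stabilizers in $G$ of geometric points of $\operatorname{Spec}R$ have order at most 3. Hence there is $\xi\in R$ with $\sum_{\gamma\in G}\xi\circ\gamma=1$.
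\item[(b)] The curve of $\Gamma(N)\cap\Gamma_0(\ell)$ reduces to two components which cross at the supersingular points. On $\mathcal{F}$, $v$ is the valuation along the component through $\infty$, so it is $G$-invariant, and integral elements reduce into $\overline R[1/\bar z]$. Above each crossing lies an annulus $0<v(z)<1$ with coordinate $z$. An element of $\mathcal{F}$ with Fourier coefficients in $\mathcal{O}_0$ has a Laurent series in $z$ there, with coefficients in $\mathcal{O}_0$, which reduces to the Laurent series of its reduction.
\item[(c)] If a point has $v(z)=\ell y$ with $0<y<1/(\ell+1)$, then its $\ell$ images under the correspondence $\tau\mapsto(\tau+Nj)/\ell$ all have $v(z)=y$.
\end{itemize}

\section{Proof of Theorem \ref{finite}}\label{secfinite}

For a weight $w$, let $w'$ be the largest number with
\begin{align*}
w'\in\ell w+(\ell-1)\Z,\qquad w'\le\ell+\frac{w-1}{\ell}.
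\end{align*}
This is the familiar bound for the filtration of $Uf$ \cite{Serre}. We need to know that every form of this weight occurs once poles are allowed.

\begin{lemma}\label{onto}
For every integral $g\in M^!_{w'}(\rho')$ there is an integral $f\in M^!_w(\rho)$ with $Uf\equiv g\pmod\ell$.
\end{lemma}

\begin{proof}
Let $\pi$ be the reduction of $1/\eta$, so that $\pi^{2(\ell-1)}=\bar z$. By (a), the ring $\widetilde R=\overline R[\pi]$ defines a smooth affine curve and is graded by the exponent of $\pi$ modulo $2(\ell-1)$. The zeros of $\pi$ are simple, and the differentials are generated by
\begin{align*}
\pi^{-(2\ell-3)}\eta^4\,dq/q=\pi^{-2\ell-1}dq/q.
\end{align*}
On a smooth affine curve, the Cartier operator maps the differentials with divisor at least $D$ \textit{onto} those with divisor at least $\lfloor D/\ell\rfloor$. Indeed, this can be checked locally, where the operator sends $x^{\ell n}dx/x$ to $x^ndx/x$ and kills the other monomials. On $q$-expansions it acts as $U$, up to the Frobenius automorphism of the coefficients, which preserves $\overline R$ and $\pi$. Therefore
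\begin{align*}
U(\eta^{2w}\widetilde R)=\eta^{2\ell+\lfloor(2w-2)/\ell\rfloor}\widetilde R.
\end{align*}
By (\ref{watson}), $U$ multiplies degrees by $\ell$, and so permutes the graded pieces. It follows that $U(\eta^{2w}\overline R)=\eta^{2w'}\overline R$.

Now choose $u\in R\otimes\Lambda$ with $U(\eta^{2w}u)\equiv\xi g\pmod\ell$, and put $f=\eta^{2w}\sum_{\gamma\in G}\sigma(\gamma)^{-1}(u\circ\gamma)$. Then $f\in M^!_w(\rho)$, and (\ref{equiv}) gives $Uf\equiv(\sum\xi\circ\gamma)g=g$.
\end{proof}

Put $w_0=w$ and $w_{\alpha+1}=w_\alpha'$.

\begin{lemma}\label{nec}
If $\rho$ forces (\ref{family}) in weight $w$ and $e_\alpha>e_{\alpha-1}$, then $M_{w_\alpha}(\rho^{(\alpha)})=0$.
\end{lemma}

\begin{proof}
Otherwise choose $g$ in this space with $v(g)=0$. By Lemma \ref{onto} there is an integral $f_1\in M_w^!(\rho)$ with $U^\alpha f_1\equiv g\pmod\ell$. The form $f=\ell^{e_\alpha-1}f_1$ satisfies the first $\alpha-1$ congruences. Its principal part also satisfies the next one, because $g$ is holomorphic. But $f$ does not.
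\end{proof}

\begin{lemma}\label{dim}
Fix a congruence representation $\kappa$ of $\mathrm{PSL}_2(\Z)$. As the level of a multiplier $\rho$ of weight $k$ tends to infinity, so does $d=\dim\rho$, and uniformly in $k$
\begin{align*}
\dim M_k(\rho\otimes\kappa)-\dim S_{2-k}(\rho^*\otimes\kappa^*)=\left(\frac{k-1}{12}+o(1)\right)d\dim\kappa.
\end{align*}
\end{lemma}

\begin{proof}
Let $n$ be minimal such that $\sigma$ factors through $\mathrm{SL}_2(\Z/n)$. Then $\sigma$ is a tensor product over the $p^a\,\|\,n$. By the Fricke--Wohlfahrt theorem, $T$ has order $p^a$ in the corresponding factor, so $\sigma(T)$ has an eigenvalue of order $n$. Since $T$ is conjugate to $T^{u^2}$ for every unit $u$, we get $d\ge s(n)$, where $s(n)=n^{1-o(1)}$ counts the squares of units modulo $n$.

Fix $\gamma\ne\pm1$ in $\mathrm{SL}_2(\Z)$. Write $\gamma=a+m\gamma_0$ with $\gamma_0$ nonscalar modulo every prime, and put $n_0=n/\gcd(n,m)$. An element of the centralizer of $\gamma$ in $\mathrm{SL}_2(\Z/n)$ reduces to an element of determinant 1 in the ring $(\Z/n_0)[\gamma_0]$. This ring has $n_0^2$ elements, and every square is a determinant. The centralizer therefore has order at most $m^3n_0^2/s(n_0)=n^{1+o(1)}$. By orthogonality of characters,
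\begin{align*}
|\tr\sigma(\gamma)|\le n^{1/2+o(1)}=o(d).
\end{align*}
The same estimate holds for $\rho\otimes\kappa$. Apply it to $S$, to $ST$, and to each nonzero power of $T$. By Weyl's criterion the exponents of $T$ become equidistributed. The three $\lambda$-terms of (\ref{RR}), divided by the dimension, thus tend to $1/4$, $1/3$ and $1/2$.
\end{proof}

We have $w'-1>(w-1)/\ell$, and all weights lie in $\frac12\Z$. So $w_\alpha\ge3/2$ for all large $\alpha$. If $\rho$ forces a family, then $e_\alpha>e_{\alpha-1}$ for one such $\alpha$, and $M_{w_\alpha}(\rho^{(\alpha)})=0$. By Lemma \ref{dim}, the level of $\rho^{(\alpha)}$, which is that of $\rho$, is bounded absolutely. There are finitely many multipliers of each level. This proves Theorem \ref{finite}.

\section{Proof of Theorem \ref{list}}\label{seclist}

For $w=-1/2$ we have $w_1=\ell/2-1$ and $w_2=\ell-3/2$. If $\ell=5$, then also $w_3=11/2$. By Lemma \ref{nec}, a multiplier which forces the classical moduli satisfies
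\begin{align}
M_{7/2}(\rho)&=M_{11/2}(\rho')=0&&(\ell=5),\label{c5}\\
M_{\ell-3/2}(\rho)&=M_{\ell/2-1}(\rho')=0&&(\ell\ge7).\label{c7}
\end{align}
We first solve these conditions, and then show that they suffice.

\subsection{Thirteen Multipliers}

\begin{lemma}\label{thirteen}
The multipliers $\mu$ of weight $11/2$ with $M_{11/2}(\mu)=0$ are those in the first column below.
\begin{align*}
\begin{array}{l|l|l}
\mu&\mu'\text{ for }\ell=5&\mu'\text{ for }\ell=7\\ \hline
\nu^7,\ \nu^{15},\ \nu^{19},\ \nu^{23}&\nu^{11},\ \nu^3,\ \nu^{23},\ \nu^{19}&\nu,\ \nu^9,\ \nu^{13},\ \nu^{17}\\
(11,23)/24&(7,19)/24&(5,17)/24\\
(13,21)/24&(9,17)/24&(3,19)/24\\
(14,20)/24&(4,22)/24&(2,20)/24\\
(73,97)/120&&(31,79)/120\\
(61,109)/120&&(43,67)/120\\
(31,39)/40&&(17,33)/40\\
(23,44,47)/48&(19,28,43)/48&(17,20,41)/48\\
(31,47,55)/56&(11,43,51)/56&\\
(71,95,119)/120&&(17,65,113)/120
\end{array}
\end{align*}
A blank means that $\ell$ divides the level.
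\end{lemma}

\begin{proof}
For $0\le r<24$ we have $M_k(\nu^r)=\eta^rM_{k-r/2}(\mathrm{SL}_2(\Z))$. This settles $d=1$. The other entries have $M_{11/2}(\mu)=0$ by (\ref{wronsk}), and their existence will appear below.

Let $d\ge2$ and $M_{11/2}(\mu)=0$. The Serre derivative is injective, so there are no forms of lower weight. The generators thus have weights $15/2$, $19/2$, $23/2$, say with multiplicities $b$, $c$, $e$. Injectivity also gives $b\le c$.

At the fixed point of $ST$, the values of the generators form a basis of eigenvectors, with eigenvalues determined by the weights modulo 6. So the three possible eigenvalues of $\mu(ST)$ have multiplicities $b,c,e$. Likewise the two eigenvalues of $\mu(S)$ have multiplicities $b+e$ and $c$. Two operators with quadratic minimal polynomials cannot act irreducibly in dimension above 2. Hence (compare \cite{FrancMason}):
\begin{align}
\text{in an irreducible representation of dimension at least 3, $ST$ has three eigenvalues.}\label{three}
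\end{align}

Suppose that $d=2$. Since $\mu(S)$ is not scalar, $c=1$, and (\ref{weightsum}) gives $x_1+x_2=17/12$ or $7/4$. The projective image is $S_3$, $A_4$, $S_4$ or $A_5$, so $x_1-x_2$ has denominator $2$, $3$, $4$ or $5$. As $x_j<1$, the difference is one of $\frac12,\frac13,\frac14,\frac15,\frac25$ for the first sum, and $\frac15$ for the second. These six representations exist and have congruence kernels \cite{Mason}.

Suppose that $d\ge3$. By (\ref{three}), $e=\dim S_{1/2}(\mu^*)\ge1$. We use the theorem of Serre and Stark \cite{SerreStark} in the form given by Skoruppa \cite[S\"atze 1.8, 5.2]{Skoruppa}. It decomposes the forms of weight $1/2$ into pairwise inequivalent irreducible spaces of theta series $\sum_r\phi(r)q^{r^2/4m}$, with $\phi$ a function on $\Z/2m$. Each space is a tensor product of factors $(p^a)^\pm$ over the $p^a\,\|\,2m$. Here $(p^a)^\pm$ consists of the even or odd functions on $\Z/p^a$ in the Weil representation, with the part coming from $\Z/p^{a-2}$ removed if $p^2\mid m$. The number of minus signs is even. It is positive for cusp forms, since otherwise there is a constant term.

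In particular $e=1$. If $\bar y$ is the mean of the exponents $1-x_j$ of $\mu^*$, then (\ref{weightsum}) and $b\le c$ give
\begin{align}
12d\bar y=\tfrac12+\tfrac52c+\tfrac92b<\tfrac72d,\qquad\text{so}\qquad\bar y<\tfrac7{24}.\label{mean}
\end{align}

The factors of dimension 1 are $4^-$ and $3^-$. Those of dimension 2 are $2^+$, $3^+$ and $5^-$. Because $ST$ has a simple eigenvalue, (\ref{three}) leaves two possibilities. The first is that exactly two factors have dimension above 1, and both have dimension 2. This gives $2^+3^-5^-$ and $4^-3^+5^-$. The second is that only one factor has dimension above 1. This gives $(2^a)^-3^-$, $4^-(p^a)^-$, or $4^-3^-(p^a)^+$.

We bound that factor. In the full Weil representation on $\Z/p^a$, conjugation by $\gamma$ permutes the Heisenberg operators up to scalars, as $\gamma$ permutes $(\Z/p^a)^2$. They form a basis of the endomorphisms, whence the standard bound $|\tr\gamma|^2\le\#\ker(\gamma-1)$. For $\gamma=\pm ST$, the determinants of $\gamma-1$ are 1 and 3. So $|\tr ST|\le1$ on $p^\pm$ for $p\ge5$, and $|\tr ST|\le1+\sqrt3$ on every factor. A simple eigenvalue requires $d\le3+2|\tr ST|$, that is, $d\le5$ and $d\le8$ respectively. The factor $p^\pm$ has dimension $(p\pm1)/2$ for odd $p$, and factors with $a\ge2$ and $p^a\ge25$ have dimension at least 12. Nine candidates remain in all. Their exponents are the numbers $r^2/4m$ modulo 1:
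\begin{align*}
\begin{array}{l|l|c||l|l|c}
&\text{exponents}&24\bar y&&\text{exponents}&24\bar y\\ \hline
8^-3^-&(1,4,25)/48&5&4^-9^-&(1,9,25,49)/72&7\\
4^-7^-&(1,9,25)/56&5&4^-3^-7^+&(1,25,49,121)/168&7\\
4^-3^-5^+&(1,25,49)/120&5&4^-11^-&(1,9,25,49,81)/88&9\\
2^+3^-5^-&(1,4,16,49)/60&7&16^-3^-&(1,4,16,25,49,73)/96&7\\
4^-3^+5^-&(1,9,49,81)/120&7&&&
\end{array}
\end{align*}
Only three satisfy (\ref{mean}), and their duals are the last three entries of the lemma.
\end{proof}

For $\ell=5$, condition (\ref{c5}) puts $\rho'$ in the first column of Lemma \ref{thirteen}, and so $\rho$ in the second. All nine entries there have $M_{7/2}=0$, by (\ref{wronsk}) or, for $\nu^3$, because $M_2(\mathrm{SL}_2(\Z))=0$.

For $\ell=7$, condition (\ref{c7}) puts $\rho$ in the first column. All twelve entries of the third column have $M_{5/2}=0$, for the same reasons.

For $\ell=11,13$, multiplication by $E_4$ or $E_6$ again puts $\rho$ in the first column. The entries with $d\ge2$ have a nonzero form of weight $19/2$, and its derivative has weight $23/2$. Thus $d=1$. We are left with $\nu^{15},\nu^{23}$ at 11 and $\nu^{19}$ at 13. Their twists $\nu^{21},\nu^{13}$ and $\nu^7$ satisfy (\ref{c7}).

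For $\ell\ge17$ we have $\ell-3/2\ge k_i+4$, so (\ref{c7}) fails. The solutions are therefore exactly the 24 pairs of Theorem \ref{list}.

\subsection{The Congruences}\label{suff}

Let $(\ell,\rho)$ be one of these pairs. We can take $N\in\{24,48,120,168\}$ with $\ell\nmid|G|$. Then $\Lambda$ is unique up to scaling and is defined over $\mathcal{O}_0$. Let $f\in M^!_{-1/2}(\rho)$ be integral. By expanding its coefficients in an $\mathcal{O}_0$-basis, we may assume that $f$ is defined over $\mathcal{O}_0$.

Let $h$ be $U^\alpha f$ divided by a power of $\ell$, and let $a\in\{0,1\}$ have the parity of $\alpha$. By (\ref{watson}), $L=z^{-a/2}\eta h$ has components in $\mathcal{F}$. On each annulus of (b) we may therefore write
\begin{align*}
\eta h=z^{a/2}L=\sum_{i\in a/2+\Z}c_iz^{-i}.
\end{align*}
We say that $h$ has \textit{order at most} $I$ if $h$ is integral and $v(c_i)\ge(i-I)/(\ell+1)$ for all $i$, on every annulus. The form $f$ has order at most 0: the components of $\eta f$ lie in $R$ and are bounded by 1 on the whole annulus, so $v(c_i)\ge i$.

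\begin{lemma}\label{step}
Let $h$ have order at most $I$. Let $J$ and $I'$ be the largest elements of $(1-a)/2+\Z$ with
\begin{align*}
J\le1+\frac{I+3/2}{\ell},\qquad I'\le2+\frac{I+5/2}{\ell}.
\end{align*}
Then $Uh$ has order at most $J$. Suppose also that $k=J(\ell-1)-1/2>2$, that $M_k(\rho^{(\alpha+1)})=0$, and that $\ell$ divides the principal part of $Uh$. Then $Uh/\ell$ is integral and has order at most $I'$.
\end{lemma}

\begin{proof}
Let $0<y<1/(\ell+1)$. Where $v(z)=y$ we have $v(\eta h)\ge-Iy$. Now $\eta\,Uh=U(z^{-1/2}\eta h)$, and $U$ is $1/\ell$ times the sum over the points in (c). The signs of the square roots do not affect valuations. Hence $v(\eta\,Uh)\ge-Iy-y/2-1$ where $v(z)=\ell y$. Apply Cauchy's inequality and let $y\to1/(\ell+1)$. The coefficients $c_j'$ of $\eta\,Uh$ then satisfy
\begin{align}
j\le1+\frac{I+3/2}{\ell}+\Big(1+\frac1\ell\Big)v(c'_j).\label{key}
\end{align}
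If $c_j'\neq 0$, then $n=v(c_j')$ is a nonnegative integer. For $n=0$ we get $j\le J$, and for $n\ge1$ we get $j<J+1+2n\le J+(\ell+1)n$. This proves the first assertion.

The reduction of $z^J\eta\,Uh$ therefore has no poles on $Y$. Its product with $\eta^{2k}$ is $Z^{2J}Uh\equiv Uh$. So $Uh$ reduces to a form of weight $k$ with multiplier $\rho^{(\alpha+1)}$, and under the further hypotheses this form is holomorphic at the cusps. Since $k>2$, the line bundle of weight $k$ on the reduction of $\mathrm{X}(N)$ has vanishing $H^1$, and the form lifts to characteristic zero. Averaging over $G$ gives a lift in $M_k(\rho^{(\alpha+1)})=0$. Thus $\ell\mid Uh$. Substituting $v(c_j')=1+n$ in (\ref{key}) and arguing as before gives the bound $I'$.
\end{proof}

We apply the lemma repeatedly, beginning with $h=f$:
\begin{align*}
\begin{array}{c|l|c|c|c|c}
\ell&\alpha&I&J&k&I'\\ \hline
5&\text{even}&3&3/2&11/2&5/2\\
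&\text{odd}&5/2&1&7/2&3\\ \hline
11,\ 13&\text{even}&2&1/2&\ell/2-1&3/2\\
&\text{odd}&3/2&1&\ell-3/2&2\\ \hline
7&0&0&1/2&5/2&3/2\\
&\text{odd}&3/2&1&11/2&2\\
&\text{even},\ \ge2&2&3/2&&
\end{array}
\end{align*}
In every row but the last, the space of weight $k$ vanishes by (\ref{c5}) or (\ref{c7}). We gain a factor $\ell$ as long as the principal part does, and the resulting order is the one required at the next step. In the last row we use only the first assertion of the lemma, and gain nothing. By induction $U^\alpha f/\ell^{e_\alpha}$ is integral for all $\alpha\le A$, with $A$ as in Definition \ref{forces}. This completes the proof of Theorem \ref{list}.

The same argument applies to any weakly holomorphic form of weight $-1/2$ on $\Gamma_0(\ell)$ with one of these multipliers. After scaling it has finite order, and enough applications of $U$ remove its principal part and bring its order into the table. In particular the nine multipliers at 5 satisfy the hypothesis of Theorem \ref{five}.

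\section{The Atkin--Lehner Involution}\label{secfive}

Let $\ell=5$. We will show that every multiplier of large level carries a form which $U$ never shrinks, and that this is incompatible with the hypothesis of Theorem \ref{five}. The first step is an analogue in weight $3/2$ of the Atkin--Lehner relation $a_\ell=\pm1$ for newforms of weight 2. The operator identities in it are of the kind used by Kohnen \cite{Kohnen}.

\begin{lemma}\label{periodic}
If $\mu$ is a multiplier of weight $3/2$ whose level is prime to $5$ and sufficiently large, then there is a nonzero holomorphic form $g$ of weight $3/2$ on $\Gamma_0(5)$, with multiplier $\mu$, which is fixed by a positive power of $U$.
\end{lemma}

\begin{proof}
Write $g|\gamma=\eta^3\cdot((g/\eta^3)\circ\gamma)$. Let $\mathcal{H}$ and $\mathcal{H}'$ be the spaces of holomorphic forms of weight $3/2$ on which $\Gamma(N)\cap\Gamma_0(5)$ acts trivially and by $\chi$, respectively. Choose $\gamma\in\Gamma(N)$ with $\gamma\equiv S\pmod5$, and define
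\begin{align*}
Wg=(g|\gamma)(5\tau),\qquad Kg=\sum_{j=0}^4g|\gamma T^{Nj}=5\,UWg.
\end{align*}
The matrix $M=\gamma\sm5001$ is an Atkin--Lehner matrix. It normalizes both $\Gamma_0(5)$ and $\Gamma(N)\cap\Gamma_0(5)$, and $M^2=5\delta$ with $\delta\in\Gamma_0(5)$. We have
\begin{align*}
Wg/\eta^3=t^{1/2}\cdot((g/\eta^3)\circ M),\qquad t\circ M=1/(125t).
\end{align*}
The function $t^{1/2}=\eta^{12}/Z^3$ has character $\chi$ on $\Gamma(N)\cap\Gamma_0(5)$. Hence $W$ interchanges $\mathcal{H}$ and $\mathcal{H}'$, it normalizes the action of $\Gamma_0(5)$ up to signs, and $W^2=\pm5^{-3/2}D$, where $Dg=g|\delta$.

On $\mathcal{H}$ the operator $1+K$ is the trace to $\Gamma(N)$. On $\mathcal{H}'$ the operator $K$ is the intertwining operator for the quadratic character of the Borel subgroup of $\mathrm{SL}_2(\mathbb{F}_5)$, and $K^2=5$. Indeed, in the double sum for $K^2$ the terms with first index $j=0$ give $5\chi(-1)=5$, and the rest cancel because $\sum_{j\ne0}\chi(j)=0$. On both spaces $K$ commutes with $\Gamma_0(5)$.

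Thus $\iota=5^{-1/2}W^{-1}KW$ is an involution of $\mathcal{H}$ which commutes with $\Gamma_0(5)$. On $\mathcal{H}$ we get
\begin{align}
U^2=\tfrac1{25}KW^{-1}KW^{-1}=\pm K\iota D^{-1}.\label{Usq}
\end{align}

The operators $K$ and $\iota$ act on the space of holomorphic forms of weight $3/2$ on $\Gamma_0(5)$ with multiplier $\mu$. The permutation representation on $\mathbb{P}^1(\mathbb{F}_5)$ is $1\oplus\kappa$ with $\dim\kappa=5$. So this space has dimension $r+s$, where $r=\dim M_{3/2}(\mu)$ and $s=\dim M_{3/2}(\mu\otimes\kappa)$. Lemma \ref{dim} and the injection $S_{1/2}(\mu^*)\to M_{5/2}(\mu^*)$ give
\begin{align*}
s\ge\frac{5d}{24}-o(d),\qquad r\le\frac d{24}+\dim M_{5/2}(\mu^*)+o(d)=\frac{4d}{24}+o(d).
\end{align*}
For large level $s>r$, so an eigenspace of $\iota$ has dimension greater than $r$. The kernel of $1+K$ has codimension at most $r$. There is therefore $g\ne0$ with $Kg=-g$ and $\iota g=\pm g$. Since $D$ has finite order and commutes with $K$ and $\iota$, the lemma follows from (\ref{Usq}).
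\end{proof}

\subsection{Proof of Theorem \ref{five}}

Call a series $h$ \textit{null} if $v(U^\alpha h)\to\infty$, and put $B=\C[t,t^{-1}]$. By (\ref{equiv}) and (b), the $u\in\mathcal{F}$ for which every element of $Bu/\eta$ is null form a $G$-stable space. We decompose $\eta f$ in this space into irreducible pieces. It then suffices to bound the level of $\rho$ in the following situation: $\mathcal{M}$ is the $B$-module of weakly holomorphic forms of weight $-1/2$ on $\Gamma_0(5)$ with multiplier $\rho$, and the submodule
\begin{align*}
\mathcal{M}_0=\{h\in\mathcal{M}:\text{every element of }Bh\text{ is null}\}
\end{align*}
is not zero. Since $\mathcal{F}^G=B$, the module $\mathcal{M}$ is finitely generated of rank $d$. Below, $m$ denotes a large integer with $5^m\equiv1\pmod N$. Then $m$ is even, and $U^m$ preserves $\mathcal{M}$.

First, $U^m$ preserves $\mathcal{M}_0$. The classical identities
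\begin{align*}
t=\mathcal{A}+5\mathcal{A}^2+15\mathcal{A}^3+25\mathcal{A}^4+25\mathcal{A}^5,\qquad t(\tau)t(5\tau)=\mathcal{A}^6
\end{align*}
show that $t(5\tau)^{\pm1}$, and hence $t(5^m\tau)^{\pm1}$, are uniform 5-adic limits of elements of $\Z[t,t^{-1}]$. A uniform limit of null series is null. The claim follows from $t^nU^mh=U^m(t(5^m\tau)^nh)$.

Second, $\mathcal{M}_0$ has rank $d$. Take $0\ne h=\sum a(n)q^n\in\mathcal{M}_0$. By irreducibility, some coefficients $a(n_1),\dots,a(n_d)$ are linearly independent. Choose integers $s_j\equiv-n_j\pmod{5^m}$. For large $m$ the leading coefficient of $U^m(q^{s_j}h)$ is $a(n_j)$, so these $d$ vectors are independent over $\C((q))$. The powers $t^i$ with $0\le i<5^m$ form a basis of $\C((q))$ over $\C((q^{5^m}))$. Our $d$ vectors therefore lie in the $\C((q))$-span of the elements $U^m(t^ih)$ of $\mathcal{M}_0$, which proves the claim.

Consequently $P\mathcal{M}\subset\mathcal{M}_0$ for some $P\in B$ with $v(P)=0$.

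Third, every integral $h\in\mathcal{M}$ has $v(U^\alpha h)>0$ for large $\alpha$. We repeat the proof of Lemma \ref{onto} on the curve defined by $\widetilde R[1/\bar z]$, working modulo the maximal ideal of the coefficient ring. Once $5^m$ exceeds the multiplicities of the zeros of the reduction of $P$, the property of the Cartier operator used there gives
\begin{align*}
U^m\big(P\eta^{-1}\overline R[1/\bar z]\big)=\eta^{-1}\overline R[1/\bar z].
\end{align*}
Lifting a preimage of $\xi h$ and summing over $G$, we obtain an integral $h_1\in\mathcal{M}$ with $v(U^m(Ph_1)-h)>0$. The claim follows because $Ph_1$ is null.

Now suppose that the level of $\rho$ is large. Take $g$ as in Lemma \ref{periodic} for $\mu=\rho'$, scaled so that $v(g)=0$. Then $v(U^\alpha g)=0$ for all $\alpha$. The form $h=(Ug)/Z$ has weight $-1/2$ and multiplier $\rho''\cong\rho$, and $h\equiv Ug\pmod5$. This contradicts the third claim, and Theorem \ref{five} follows.

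\begin{corollary}\label{frob}
Let $f_k=\sum c\phi_k(n)q^{n-k/24}$. For all but finitely many $k$ prime to $5$, some $t^nf_k$ has no congruence family (\ref{family}) modulo powers of $5$, for any sequence $(e_\alpha)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 5.2]{Andrews} we have $\eta f_k=\Theta_{A_{k-1}}/\eta^{k-1}$, which is modular on $\Gamma(24k)$. Its image under $S$ is a multiple of $\Theta_{A_{k-1}^*}/\eta^{k-1}$, whose first two exponents differ by $(k-1)/2k$. If every $t^nf_k$ is null, this image has period $5N_0$ by Theorem \ref{five}. Hence $k\mid5N_0$.
\end{proof}

\section{Further Work}\label{further}

Four questions remain open here.
\begin{enumerate}
\item Suppose that a single form of weight $-1/2$ and level prime to $\ell$, with algebraic coefficients, has a congruence family. Must it be a combination of translates, under $\mathrm{GL}_2^+(\mathbb{Q})$, of forms with multipliers in a fixed finite set? The families which $c\phi_5$, $c\phi_7$ and $c\phi_{11}$ inherit from $p(n)$ through Kolitsch's identities (see \cite{Chen}) are of this kind.
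\item Does Theorem \ref{five} have an analogue for $\ell\ge7$? Our proof uses the fact that $Z$ has weight 2, the distance from $-1/2$ to $3/2$.
\item What is the smallest set in Theorem \ref{finite}, and what is the smallest $N_0$? We have not computed either.
\item What are the corresponding lists for the primes 2 and 3?
\end{enumerate}

\end{document}
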